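\documentclass[aps,amsmath,amssymb,floatfix,nofootinbib]{revtex4-1}
\usepackage{hyperref}
\usepackage{slashed}
\begin{document}
\title{Chiral determination of the d-wave transitions and the width of the $\Omega(2012)$ in coupled channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the coupled channels description of the $\Omega(2012)$, the transitions from $\bar K\Xi^*$ and $\eta\Omega$ to the decay channel $\bar K\Xi$ are described by two fitted parameters, $\alpha$ and $\beta$, of which the data fix only one combination. We calculate both. Flavor $SU(3)$ requires $\alpha=\beta$. At the lowest chiral order at which the transitions occur there is no contact term, and they are given in closed form by the baryon masses and axial couplings. With physical masses this implies $0.4<\beta/\alpha<1.8$ for any positive regulator. Fixing the cutoff with the mass of the state, we predict $\Gamma(\bar K\Xi)=4.8$ MeV and a total width of $5.7$ MeV, to be compared with the measured $6.4^{+3.0}_{-2.6}$ MeV. The next chiral order may change the decay amplitude by about one half. We also correct a relative sign in the weights used for the production of the state.
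\end{abstract}

\maketitle

\section{Introduction}

The $\Omega(2012)$ was discovered by Belle in $\Upsilon$ decays \cite{Belle18}, and has since been seen in $\Omega_c$ decays \cite{Belle21} and in $pp$ collisions by ALICE \cite{ALICE}. Its three body decay to $\bar K\pi\Xi$, for which a first search gave an upper limit \cite{Belle19}, has now been observed \cite{Belle25}.

The state can be accommodated in quark models as a p-wave $sss$ excitation \cite{Xiao,Arifi}, and schemes that couple a three quark core to meson-baryon channels have also been studied \cite{LuHosaka,Han}. Here we are concerned with the molecular picture \cite{KL,Sarkar}, in which the Weinberg-Tomozawa interaction between $\bar K\Xi^*$ and $\eta\Omega$, with $\Xi^*\equiv\Xi(1530)$, binds a $J^P=\frac32^-$ state. Once the cutoff is adjusted to the mass, the couplings to these two channels and the $\bar K\pi\Xi$ width follow. The main decay, to $\bar K\Xi$, does not. It requires a transition from s-wave to d-wave, which that interaction does not contain.

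Several estimates of this transition exist. Ref.~\cite{Valderrama} identified its spin structure and estimated its strength by dimensional analysis, and Refs.~\cite{Valderrama,Polyakov} used $SU(3)$ to relate the width to those of $\Delta$ resonances. Vector meson exchange was considered in Ref.~\cite{LinZou}. The idea that hyperon exchange dominates is due to Ref.~\cite{Huang}, where $\Lambda$ and $\Sigma$ exchange were evaluated for $\bar K\Xi^*\to\bar K\Xi$ with form factors and an additional cutoff, varied from $0.8$ to $2$ GeV. No baryon exchange was included there for $\eta\Omega\to\bar K\Xi$, and that transition came out very small.

Pavao and Oset \cite{PO} made $\bar K\Xi$ a third coupled channel, wrote the two transition potentials as $\alpha q'^2$ and $\beta q'^2$, with $q'$ the $\bar K\Xi$ momentum, and fitted $\alpha$ and $\beta$. This has become the standard scheme \cite{ITO,Lu,Zeng,ILTO,IO}. The width is an input in it, and the fit is not unique: published solutions have $\beta/\alpha$ ranging from $-2.1$ to $1.1$ \cite{PO,ITO}. The recent study of the line shapes \cite{IO} uses $\beta\simeq0$ and finds that other choices describe the data equally well.

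In the present work we remove these two parameters. We show that $SU(3)$ symmetry makes them equal. We then derive a low energy theorem, according to which the transitions start at order $p^2$ and are at that order a pure recoil effect, free of unknown constants. Finally we solve the three channel problem with these amplitudes. The cutoff is the only quantity adjusted to the $\Omega(2012)$, and the width becomes a prediction.

\section{Formalism}

Relative signs matter in what follows, so we begin with the phases of the states. Let $E_{ab}$ be the $3\times3$ matrix units in the flavor space $(u,d,s)$. The absorption of a meson $a$ acts on the quarks through a matrix $X_a$, and its emission through $X_a^\dagger$, with
\begin{equation}
X_{K^-}=E_{31},\qquad X_{\bar K^0}=E_{32},\qquad X_\eta=\tfrac{1}{\sqrt6}\,{\rm diag}(1,1,-2).
\end{equation}
The octet baryons that we need are $\Sigma^+=E_{12}$, $\Sigma^0=(E_{11}-E_{22})/\sqrt2$, $\Lambda=X_\eta$ and $\Xi^0=E_{32}$. The decuplet baryons are normalized symmetric tensors $T_{abc}$ with positive entries, as in Ref.~\cite{PO}. For instance, $T_{333}=1$ for $\Omega$ and $T_{133}=1/\sqrt3$ for $\Xi^{*0}$. We write $\hat T(X)$ for the action of $X$ summed over the three quarks. The s-wave channels with $I=0$ are
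\begin{equation}
\label{eq:states}
|1\rangle=\tfrac{1}{\sqrt2}\left(|K^-\Xi^{*0}\rangle+|\bar K^0\Xi^{*-}\rangle\right),\qquad |2\rangle=-|\eta\Omega\rangle ,
\end{equation}
and $|3\rangle$ is the $I=0$ state of $\bar K\Xi$ in which $K^-\Xi^0$ has coefficient $1/\sqrt2$.

The Weinberg-Tomozawa potential for $a\to b$, with meson energies $\omega$ and $\omega'$, is $(\omega+\omega')\,\hat T([X_a,X_b^\dagger])/4f^2$. Its overall sign is the one that makes $\pi^+p$ repulsive. From $[X_\eta,E_{13}]=\sqrt{3/2}\,E_{13}$ and $\hat T(E_{13})\Omega=\sqrt3\,\Xi^{*0}$ we find $\langle1|V|\eta\Omega\rangle=+3(\omega+\omega')/4f^2$, while the diagonal elements vanish. Hence
\begin{equation}
\label{eq:WT}
V=\begin{pmatrix}0&-v\\-v&0\end{pmatrix},\qquad v=\frac{3(k_1^0+k_2^0)}{4f^2},\qquad k_i^0=\frac{s+m_i^2-M_i^2}{2\sqrt s},
\end{equation}
where $m_i$ and $M_i$ are the meson and baryon masses of channel $i$. This is the matrix of Refs.~\cite{Sarkar,PO}. The minus sign in the definition of $|2\rangle$ is needed to obtain it.

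Consider now the $SU(3)$ content of the channels. In $8\otimes10=8\oplus10\oplus27\oplus35$, a state with hypercharge $-2$ and $I=0$ occurs once in the $10$ and once in the $35$. In $8\otimes8$ it occurs only in the $10$, because the hypercharge $-2$ members of the $27$ have $I=1$. The decuplet combination of the s-wave channels is obtained by summing over the meson octet,
\begin{equation}
\sum_a|a\rangle\,\hat T(X_a^\dagger)|\Omega\rangle=\sqrt3\left(|K^-\Xi^{*0}\rangle+|\bar K^0\Xi^{*-}\rangle\right)-\sqrt6\,|\eta\Omega\rangle=\sqrt6\left(|1\rangle+|2\rangle\right),
\end{equation}
and it is the attractive eigenvector of Eq.~\eqref{eq:WT}. The orthogonal combination $|1\rangle-|2\rangle$ belongs to the $35$ and cannot go to $\bar K\Xi$. Therefore, in the $SU(3)$ limit and for any dynamics,
\begin{equation}
\label{eq:su3}
t_{13}=t_{23},\qquad\text{that is,}\qquad\alpha=\beta .
\end{equation}

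The same phases enter the production of the resonance. The hadronization of an $sss$ doorway state gives $\sqrt{2/3}\,|1\rangle-\sqrt{1/3}\,|\eta\Omega\rangle$ \cite{PO}. In the basis of Eq.~\eqref{eq:WT} the weights are then
\begin{equation}
\label{eq:h}
h_1=\sqrt{2/3},\qquad h_2=+\sqrt{1/3}.
\end{equation}
Refs.~\cite{PO,IO} use Eq.~\eqref{eq:WT} together with $h_2=-\sqrt{1/3}$, which mixes two conventions. That choice would make the hadronized state $97\%$ a $35$-plet, although $sss$ is a decuplet. With Eq.~\eqref{eq:h} it is $97\%$ a decuplet, the remainder being due to the $\eta$-$\eta'$ mixing assumed in Ref.~\cite{PO}.

We turn to the strength of the transitions. We use heavy baryon chiral perturbation theory with the decuplet \cite{JM,BKM,HHK}. Meson masses, momenta and baryon mass differences count as order $p$, and $M$ denotes the common baryon mass. Loops start at order $p^3$, so up to order $p^2$ there are only contact terms and baryon exchange in the $s$ and $u$ channels. Let $(\omega,\vec q\,)$ and $(\omega',\vec q\,')$ be the four-momenta of the incoming and outgoing meson in the center of mass frame. We want the part of the amplitude with $l=0$ in $\vec q$ and $l=2$ in $\vec q\,'$.

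The contact terms do not have such a part. The Lagrangian is built from the covariant derivative, of order $p$ and even in the meson field, the axial field $u_\mu$, of order $p$ and odd, and the mass terms $\chi_+$ and $\chi_-$, of order $p^2$ and respectively even and odd. Covariant derivatives alone cannot turn a decuplet into an octet. A term with a single $u_\mu$ or $\chi_-$ has an odd number of mesons. Up to order $p^2$ the two meson vertices therefore come only from $\chi_+$ and $u_\mu u_\nu$. The first are constant and the second are linear in $(\omega',\vec q\,')$, so neither contains $l=2$.

For the exchange diagrams we need the one meson vertex up to order $p^2$. Parity makes it odd in the three-momenta, and hence linear in them at this order. For a baryon at rest it is proportional to $(\vec A+\vec B)\cdot\vec q$, where $\vec A$ is the axial coupling and $\vec B$ is an unknown correction of order $p$. If the baryon has momentum $\vec P$, then $\vec q$ must be replaced by the meson momentum in the baryon rest frame. The absorption vertex is thus
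\begin{equation}
\label{eq:vertex}
\frac{i}{\sqrt2 f}\left[\vec A(X_a)\cdot\Big(\vec q-\frac{\omega}{M}\vec P\Big)+\vec B\cdot\vec q\,\right],
\end{equation}
and emission is described by the conjugate expression. The $\vec P$ term is the usual $1/M$ vertex, whose coefficient is fixed by Lorentz invariance \cite{LM,BKM,HHK}. Taking $\vec P$ before or after the absorption only redefines $\vec B$. The axial operator acts on an octet state $O$ and a decuplet state $T$ as
\begin{subequations}
\label{eq:axial}
\begin{align}
8\to8:&\quad \vec\sigma\,\big(D\{X,O\}+F[X,O]\big)_{\rm traceless},\\
10\to8:&\quad \mathcal C\,\vec S\;\Theta(X)T,\qquad \big(\Theta(X)T\big)_{ad}=\epsilon_{dbc}X_{bb'}T_{ab'c},\\
10\to10:&\quad \tfrac29\,\mathcal H\,\vec J\;\hat T(X)\,T .
\end{align}
\end{subequations}
Here $\vec J$ is the spin $\frac32$ operator and $\vec S$ the $\frac32\to\frac12$ transition operator, with $\langle\frac12,m|S_z|\frac32,m\rangle=\sqrt{2/3}$ for $m=\pm\frac12$. In these conventions the $SU(6)$ relations read $D:F:\mathcal C:\mathcal H=1:\frac23:2:3$.

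In the $s$ channel diagram the intermediate baryon is at rest. The two vertices are then proportional to $\vec q$ and to $\vec q\,'$, and only p-waves are produced. In the $u$ channel diagram the baryon, with momentum $-\vec q$, first emits the final meson. It becomes a baryon $n$ with momentum $-\vec q-\vec q\,'$, which absorbs the initial meson. This gives
\begin{equation}
\label{eq:u}
V_u=-\frac{1}{2f^2}\sum_n\frac{\Big[\vec A(X_a)\cdot\big(\vec q+\frac{\omega}{M}(\vec q+\vec q\,')\big)+\vec B\cdot\vec q\,\Big]\Pi_n\Big[\vec A(X_b^\dagger)\cdot\big(\vec q\,'+\frac{\omega'}{M}\vec q\,\big)+\vec B'\cdot\vec q\,'\Big]}{\Delta_n+(q^2+2\,\vec q\cdot\vec q\,')/2M},
\end{equation}
where $\Pi_n$ projects on $n$ and
\begin{equation}
\Delta_n=\omega+d_n,\qquad d_n=M_n-M_\Xi .
\end{equation}

We expand Eq.~\eqref{eq:u} to order $p^2$ and average over the direction of $\vec q$. The term of order $p$ is odd in $\vec q$ and drops out, and so do all the terms with $\vec B$ or $\vec B'$. Three structures multiplying $A^k\Pi_nA^j$ survive:
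\begin{equation}
\frac{\omega\,q'_kq'_j}{M\Delta_n},\qquad -\frac{q^2\,q'_kq'_j}{3M\Delta_n^2},\qquad \frac{\omega' q^2\,\delta_{kj}}{3M\Delta_n}.
\end{equation}
The last one gives a scalar in spin space, which cannot connect spin $\frac32$ to spin $\frac12$. We are left with
\begin{equation}
\label{eq:LET}
V_{s\to d}=-\frac{1}{2f^2M}\sum_n w_n\,\big[\vec A(X_a)\cdot\vec q\,'\big]\,\Pi_n\,\big[\vec A(X_b^\dagger)\cdot\vec q\,'\big],\qquad w_n=\frac{\omega}{\Delta_n}-\frac{q^2}{3\Delta_n^2},
\end{equation}
which contains no unknown constant.

One can check the recoil term against the covariant diagram for octet exchange. With $P=p'-q$, $p'$ the $\Xi$ momentum and $\vec q=0$, the Dirac equation gives
\begin{equation}
\bar u(p')\,\slashed q\gamma_5\frac{\slashed P+M_n}{P^2-M_n^2}\,q'_\mu u^\mu=\bar u(p')\gamma_5\,q'_\mu u^\mu\left[1+\frac{(M_\Xi+M_n)(\omega-d_n)}{M_n^2-P^2}\right].
\end{equation}
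For heavy baryons $M_n^2-P^2\to2M\Delta_n$ and the bracket tends to $2\omega/\Delta_n$. The spinor factor becomes $(\vec\sigma\cdot\vec q\,')(\vec S\cdot\vec q\,')/2M_\Xi$, up to a phase. This reproduces Eq.~\eqref{eq:LET} at threshold, and it is the reason why we will set $M=M_\Xi$.

It remains to do the spin and flavor algebra. Taking the $z$ axis along $\vec q\,'$ one sees that $(\vec S\cdot\vec q\,')(\vec J\cdot\vec q\,')=\frac12(\vec\sigma\cdot\vec q\,')(\vec S\cdot\vec q\,')$. Octet and decuplet exchange thus have the same spin structure, and the latter carries a factor $\mathcal H/9$. It is enough to consider the final state $K^-\Xi^0$ and multiply by $\sqrt2$. The flavor factors that follow from Eqs.~\eqref{eq:axial} are listed in Table~\ref{tab:flavor}.

\begin{table}[h]
\centering
\begin{tabular}{c|c|c|c}
initial state & $n$ & emission of $K^-$ & absorption, giving $\Xi^0$\\ \hline
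$K^-\Xi^{*0}$ & $\Sigma^+$ & $-1/\sqrt3$ & $D+F$\\
 & $\Sigma^{*+}$ & $2$ & $1/\sqrt3$\\ \hline
$\bar K^0\Xi^{*-}$ & $\Sigma^0$ & $1/\sqrt6$ & $-(D+F)/\sqrt2$\\
 & $\Lambda$ & $-1/\sqrt2$ & $(3F-D)/\sqrt6$\\
 & $\Sigma^{*0}$ & $\sqrt2$ & $1/\sqrt6$\\ \hline
$\eta\Omega$ & $\Xi^0$ & $-1$ & $-(D+3F)/\sqrt6$\\
 & $\Xi^{*0}$ & $\sqrt3$ & $-1/\sqrt2$
\end{tabular}
\caption{Flavor factors of the $u$ channel diagrams. Each product is to be multiplied by $\mathcal C$ for octet exchange and by $\mathcal C\mathcal H/9$ for decuplet exchange.}
\label{tab:flavor}
\end{table}

With the states of Eq.~\eqref{eq:states}, the sum in Eq.~\eqref{eq:LET} equals $-(\mathcal C/\sqrt3)\,N_i\,(\vec\sigma\cdot\vec q\,')(\vec S\cdot\vec q\,')$, where
\begin{subequations}
\label{eq:N}
\begin{align}
N_1&=\tfrac12(3F-D)\,w_\Lambda+\tfrac32(D+F)\,w_\Sigma-\tfrac13\mathcal H\,w_{\Sigma^*},\\
N_2&=(D+3F)\,w_\Xi-\tfrac13\mathcal H\,w_{\Xi^*}.
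\end{align}
\end{subequations}
The spin operator, squared and averaged over the initial spin, gives $q'^4/3$. In the normalization of Ref.~\cite{PO} the partial wave potentials are therefore
\begin{equation}
\label{eq:a}
V_{i3}=a_i(q)\,q'^2,\qquad a_i(q)=\frac{\mathcal C\,N_i(q)}{6f^2M},
\end{equation}
with $\omega=(m_i^2+q^2)^{1/2}$ in $w_n$. For degenerate baryons at threshold all the $w_n$ equal one, and
\begin{equation}
\label{eq:limit}
a_1=a_2=\frac{\mathcal C\,(D+3F-\mathcal H/3)}{6f^2M}.
\end{equation}
The two channels involve different diagrams, so the agreement with Eq.~\eqref{eq:su3} is a check of Table~\ref{tab:flavor}. It also shows that $\Xi$ and $\Xi^*$ exchange cannot be omitted once $\Lambda$ and $\Sigma$ exchange are included.

With physical masses the functions $N_i$ are positive and decreasing. To see this, we use $q^2=\omega^2-m_i^2$ to write
\begin{equation}
w_n=\frac13\left[2-\frac{d_n}{\Delta_n}+\frac{m_i^2-d_n^2}{\Delta_n^2}\right],\qquad
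-\frac{dw_n}{d\omega}=\frac{2(m_i^2-d_n^2)}{3\Delta_n^3}-\frac{d_n}{3\Delta_n^2}.
\end{equation}
In all cases $|d_n|<m_i$. For octet exchange $d_n\le0$, so $-dw_n/d\omega$ is at least the first term on the right. For decuplet exchange $d_n>0$, so it is less than that term, and $\Delta_n$ is larger. It follows that $dN_i/d\omega<0$ provided that $3F>D$ and
\begin{equation}
\label{eq:cond}
\tfrac32(D+F)(m_K^2-d_\Sigma^2)>\tfrac13\mathcal H\,(m_K^2-d_{\Sigma^*}^2),\qquad (D+3F)\,m_\eta^2>\tfrac13\mathcal H\,(m_\eta^2-d_{\Xi^*}^2).
\end{equation}
For the couplings used below, $3F-D=0.58$ and each left hand side is more than twice the right hand side. Since $w_n\to\frac23$ at large $q$, we obtain
\begin{equation}
\label{eq:bounds}
N_\infty\equiv\tfrac23\left(D+3F-\tfrac13\mathcal H\right)<N_i(q)\le N_i(0).
\end{equation}

We can now solve the coupled channels problem. A cutoff in the loops is equivalent to a separable potential with a factor $\theta(q_{\rm max}-q)$ on each leg \cite{Gamermann}. We use Eqs.~\eqref{eq:WT} and \eqref{eq:a} in this form, with $V_{33}=0$ as in Ref.~\cite{PO}. For a function $\varphi(q)$ we define
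\begin{equation}
\label{eq:loop}
\langle\varphi\rangle_i=\int_{|\vec q\,|<q_{\rm max}}\frac{d^3q}{(2\pi)^3}\,\frac{M_i}{2\omega_iE_i}\,\frac{\varphi(q)}{\sqrt s-\omega_i-E_i+i\epsilon},
\end{equation}
where $\omega_i(q)$ and $E_i(q)$ are the meson and baryon energies. We set $G_i=\langle1\rangle_i$, $I_i=\langle a_i\rangle_i$ and $J_i=\langle a_i^2\rangle_i$ for $i=1,2$, and $G_3=\langle q^4\rangle_3$. Let $t^{(0)}=[1-VG]^{-1}V$ be the amplitude of the two s-wave channels alone. Eliminating these channels leaves in channel 3 a rank one potential of strength
\begin{equation}
U=J_1+J_2+\sum_{i,j}I_i\,t^{(0)}_{ij}I_j ,
\end{equation}
and summing its geometric series gives
\begin{equation}
\label{eq:t}
t_{33}=\frac{q'^4\,U}{1-UG_3},\qquad t_{i3}=\frac{q'^2\big(a_i+\sum_jt^{(0)}_{ij}I_j\big)}{1-UG_3}.
\end{equation}
These amplitudes are unitary, and for constant $a_i$ they are those of Ref.~\cite{PO}. We keep $a_i(q)$ inside the loops because it has the singularities of the $u$ channel exchange, at $\Delta_n=0$. To first order in the transition, $t_{i3}$ then has these singularities with the strength that they have in the Born term. Factorizing $a_i$ on shell would multiply them by a spurious rescattering factor.

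The bound state of $t^{(0)}$, with mass $M_R$ and couplings $g_i$, satisfies $g=VGg$ and $g^{T}(V^{-1}-G)'g=1$, where the prime denotes the derivative with respect to $\sqrt s$. Explicitly,
\begin{equation}
\label{eq:pole}
v^2G_1G_2=1,\qquad G_1g_1=-\frac{g_2}{v},\qquad G_2g_2=-\frac{g_1}{v},\qquad -g_1^2G_1'-g_2^2G_2'+\frac{2g_1g_2v'}{v^2}=1 .
\end{equation}
Near it, $U\simeq(\sum_ig_iI_i)^2/(\sqrt s-M_R)$, so to lowest order in the transition the pole of Eq.~\eqref{eq:t} is displaced by $(\sum_ig_iI_i)^2G_3$. The real part of this shift is absorbed in $q_{\rm max}$, which is adjusted to the mass. Using ${\rm Im}\,G_3=-M_\Xi q'^5/4\pi\sqrt s$ and Eq.~\eqref{eq:pole}, the imaginary part gives
\begin{equation}
\label{eq:width}
\Gamma_{\bar K\Xi}=\frac{M_\Xi\,q'}{2\pi M_R}\,g_3^2,\qquad g_3=-\frac{q'^2}{v}\,(\alpha g_2+\beta g_1),\qquad \alpha\equiv\frac{I_1}{G_1},\quad\beta\equiv\frac{I_2}{G_2},
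\end{equation}
all evaluated at $\sqrt s=M_R$. This identifies the parameters of Ref.~\cite{PO} with averages of $a_1$ and $a_2$. It also explains why the fits are degenerate: the width depends only on $\alpha+(g_1/g_2)\beta$. In terms of $\bar N_i=\langle N_i\rangle_i/G_i$,
\begin{equation}
\label{eq:g3}
g_3=-\frac{2\,\mathcal C\,q'^2}{9M(k_1^0+k_2^0)}\left(\bar N_1g_2+\bar N_2g_1\right),
\end{equation}
where the explicit dependence on $f$ has cancelled.

Both s-wave channels are closed at $M_R$, so the weight in Eq.~\eqref{eq:loop} has a definite sign and $\bar N_i$ is a true average. This remains so if the sharp cutoff is replaced by any nonnegative form factor for which the loops converge, even a different one in each channel. Eq.~\eqref{eq:bounds} then gives, for all such regulators,
\begin{equation}
\label{eq:ratio}
\frac{N_\infty}{N_1(0)}<\frac{\beta}{\alpha}<\frac{N_2(0)}{N_\infty}.
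\end{equation}

For the three body decay we use the formula of Ref.~\cite{ITO},
\begin{equation}
\label{eq:three}
\Gamma_{\bar K\pi\Xi}=\frac{g_1^2}{4\pi^2}\frac{M_{\Xi^*}}{M_R}\int_{M_\Xi+m_\pi}^{M_R-m_K}d\tilde M\,\frac{p_{\bar K}\,\Gamma(\tilde M)}{(\tilde M-M_{\Xi^*})^2+\Gamma(\tilde M)^2/4},
\end{equation}
where $\tilde M$ is the $\pi\Xi$ invariant mass and $p_{\bar K}$ the kaon momentum. The width $\Gamma(\tilde M)$ is that of the $\Xi^*$, scaled with the cube of the pion momentum in the $\pi\Xi$ frame.

\section{Results}

The measured widths are
\begin{equation}
\label{eq:exp}
\Gamma^{\rm Belle}=6.4^{+2.5}_{-2.0}\pm1.6\ {\rm MeV}\ \text{\cite{Belle18}},\qquad \Gamma^{\rm ALICE}=6.2\pm2.1\pm2.0\ {\rm MeV}\ \text{\cite{ALICE}}.
\end{equation}
They are not used as input. We take $M_R=2012.4$ MeV, $f=93$ MeV as in Refs.~\cite{PO,ITO}, and $\Gamma_{\Xi^*}=9.5$ MeV. The isospin averaged masses, in MeV, are $m_\pi=138.0$, $m_K=495.6$, $m_\eta=547.9$, $M_\Lambda=1115.7$, $M_\Sigma=1193.2$, $M_\Xi=1318.3$, $M_{\Sigma^*}=1384.6$, $M_{\Xi^*}=1533.4$ and $M_\Omega=1672.5$. This gives $q'=397.7$ MeV, $k_1^0+k_2^0=868.8$ MeV and $v=0.07534$ MeV$^{-1}$. For the axial couplings we take $D=0.80$ and $F=0.46$ from hyperon decays \cite{CR}, and the $SU(6)$ values $\mathcal C=1.5$ and $\mathcal H=2.25$ that correspond to $g_A=1.25$.

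Only one dimensional integrals are needed, since
\begin{equation}
\langle\varphi\rangle_i=-\frac{1}{4\pi^2}\int_0^{q_{\rm max}}dq\,\rho_i(q)\,\varphi(q),\qquad \rho_i=\frac{M_i\,q^2}{\omega_iE_i(\omega_i+E_i-M_R)}.
\end{equation}
They were evaluated by hand with elementary quadrature rules. The integrands are smooth, and Table~\ref{tab:int} suffices to reproduce $G_i$ and $\bar N_i$ for $f=93$ MeV to better than $1\%$.

\begin{table}[h]
\centering
\begin{tabular}{c|ccccccccc}
$q$ (MeV) & 0 & 100 & 200 & 300 & 400 & 500 & 600 & 700 & 800\\ \hline
$\rho_1$ & 0 & 0.661 & 1.085 & 1.178 & 1.162 & 1.109 & 1.045 & 0.979 & 0.916\\
$N_1$ & 2.357 & 2.286 & 2.110 & 1.901 & 1.712 & 1.559 & 1.442 & 1.354 & 1.287\\ \hline
$\rho_2$ & 0 & 0.081 & 0.267 & 0.455 & 0.595 & 0.680 & 0.723 & 0.737 & 0.734\\
$N_2$ & 1.641 & 1.620 & 1.562 & 1.486 & 1.408 & 1.337 & 1.276 & 1.226 & 1.186
\end{tabular}
\caption{Loop weights and transition functions.}
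\label{tab:int}
\end{table}

The first of Eqs.~\eqref{eq:pole} is satisfied for $q_{\rm max}=772$ MeV, where $G_1=-18.81$ MeV, $G_2=-9.37$ MeV, $G_1'=-0.1568$ and $G_2'=-0.0212$. Ref.~\cite{ITO} found $768$ MeV for the same two channel problem, with slightly different masses and the $\Xi^*$ width included. The resulting couplings and averages are given in Table~\ref{tab:res}, and they lead to
\begin{subequations}
\label{eq:result}
\begin{align}
&\alpha=3.8\times10^{-8}\ {\rm MeV}^{-3},\qquad \beta=3.0\times10^{-8}\ {\rm MeV}^{-3},\\
&\Gamma_{\bar K\Xi}=4.8\ {\rm MeV},\qquad \Gamma_{\bar K\pi\Xi}=1.0\ {\rm MeV},\qquad \Gamma=5.7\ {\rm MeV}.
\end{align}
\end{subequations}
The total width agrees with both measurements in Eq.~\eqref{eq:exp}. The values of $\alpha$ and $\beta$ are close to the symmetric limit, Eq.~\eqref{eq:limit}, which is $3.1\times10^{-8}$ MeV$^{-3}$. The $\eta\Omega$ component supplies $35\%$ of the decay amplitude.

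\begin{table}[h]
\centering
\begin{tabular}{c|c|c|c|c|c|c|c|c|c}
$f$ & $q_{\rm max}$ & $g_1$ & $g_2$ & $\bar N_1$ & $\bar N_2$ & $\beta/\alpha$ & $g_3$ & $\Gamma_{\bar K\Xi}$ & $\Gamma_{\bar K\pi\Xi}$\\ \hline
93 & 772 & 1.934 & 2.741 & 1.73 & 1.35 & 0.78 & $-0.339$ & 4.76 & 0.99\\
110 & 1032 & 1.832 & 2.413 & 1.62 & 1.28 & 0.79 & $-0.288$ & 3.44 & 0.89
\end{tabular}
\caption{Results with the cutoff fixed by the mass, for two values of the decay constant. The widths, $f$ and $q_{\rm max}$ are in MeV.}
\label{tab:res}
\end{table}

Eq.~\eqref{eq:width} is of lowest order in the transition, and we can test it against published solutions of the full three channel equations. For $(\alpha,\beta)=(4.0,1.5)$ and $(4.5,5.1)$, in units of $10^{-8}$ MeV$^{-3}$, it gives $|g_3|=0.29$ and $0.47$. The residues found in Refs.~\cite{PO} and \cite{ITO} are $0.29$ and $0.45$, respectively. For parameters of this size the approximation is thus accurate to a few percent.

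With $N_\infty=0.953$, the regulator independent bound of Eq.~\eqref{eq:ratio} becomes
\begin{equation}
\label{eq:ratio2}
0.40<\beta/\alpha<1.73 .
\end{equation}
We compare it with the fits in Table~\ref{tab:fits}. The solutions with $\beta\simeq0$, and those with $\alpha$ and $\beta$ of opposite sign, are incompatible with the leading chiral order and violate Eq.~\eqref{eq:su3} by $100\%$ or more. The latter were introduced to meet the limit of $11.9\%$ on the ratio of three body to two body decays \cite{Belle19}, which the later analysis of Ref.~\cite{Belle25} no longer supports. The fourth column shows that the calculated strength falls within the range that the fits of equal sign required.

\begin{table}[h]
\centering
\begin{tabular}{l|c|c|c|c}
 & $\alpha$ & $\beta$ & $\alpha+0.71\beta$ & $\beta/\alpha$\\ \hline
Ref.~\cite{PO}, fit & 4.0 & 1.5 & 5.1 & 0.38\\
Ref.~\cite{PO}, fit & 5.0 & 0.15 & 5.1 & 0.03\\
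Ref.~\cite{ITO}, fit & 4.5 & 5.1 & 8.1 & 1.1\\
Ref.~\cite{ITO}, fit & $-8.7$ & 18.3 & & $-2.1$\\
Ref.~\cite{IO}, fit & 4.8 & $\simeq0$ & 4.8 & $\simeq0$\\ \hline
This work, calculated & 3.8 & 3.0 & 5.9 & 0.78
\end{tabular}
\caption{Transition parameters in units of $10^{-8}$ MeV$^{-3}$. The combination that controls the width is omitted for the large values of opposite sign, for which Eq.~\eqref{eq:width} is not accurate.}
\label{tab:fits}
\end{table}

We next discuss the uncertainties. Replacing $f$ by the kaon decay constant, $110$ MeV, gives the second row of Table~\ref{tab:res}. The cutoff grows by a third, $\Gamma_{\bar K\Xi}$ decreases by $28\%$, and $\beta/\alpha$ hardly moves. A change of $\pm0.2$ in $\mathcal C$ changes $\Gamma_{\bar K\Xi}$ by about $\pm27\%$, and a change of $\pm0.6$ in $\mathcal H$ by about $\mp19\%$. For the couplings $g_i$ of the first row, Eq.~\eqref{eq:bounds} confines $\Gamma_{\bar K\Xi}$ between $1.7$ and $8.2$ MeV, whatever the shape of the regulator.

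The largest uncertainty comes from the next chiral order, which we have not calculated. Its expected relative size is $\omega/4\pi f$, about one half. Two variations that are formally of higher order illustrate this. Setting $M=M_{\Xi^*}$ gives $\Gamma_{\bar K\Xi}=3.5$ MeV. Factorizing $a_i$ on shell at $M_R$ raises the amplitude by $53\%$ and gives $11$ MeV. The agreement of Eq.~\eqref{eq:result} with experiment is therefore closer than the expansion guarantees.

The ratio $\beta/\alpha$ is more stable than the width. At order $p^3$ there appears a contact term that adds to $a_i$ a piece proportional to $\omega$, with the same coefficient in both channels by Eq.~\eqref{eq:su3}. The loop averages of $\omega$ are $0.67$ and $0.76$ GeV. If this coefficient is varied so that $\Gamma_{\bar K\Xi}$ runs from $2$ to $8$ MeV, $\beta/\alpha$ stays between $0.6$ and $0.9$.

The ratio of partial widths at the pole is $\Gamma_{\bar K\pi\Xi}/\Gamma_{\bar K\Xi}=0.21$. It should not be compared directly with the value $0.99\pm0.26\pm0.06$ of Ref.~\cite{Belle25}. As explained in Ref.~\cite{IO}, that number results from integrating a fitted line shape up to $2200$ MeV, far above the $\bar K\Xi^*$ threshold. We have not fitted the line shapes, but Eqs.~\eqref{eq:h} and \eqref{eq:t} provide the input to do so without free transition parameters.

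Finally, the amplitude to produce the resonance from the doorway state is proportional to $\sum_ih_iG_ig_i=-(h_1g_2+h_2g_1)/v$. The quantity in parentheses is $3.36$ with Eq.~\eqref{eq:h} and $1.12$ with the opposite sign of $h_2$. The corrected sign thus multiplies the resonant rate by nine. At the peak this factor is absorbed when the normalization is fitted, as in Ref.~\cite{IO}, but it enters any comparison between resonant and nonresonant production.

\section{Conclusions}

We have calculated the two d-wave transition amplitudes that were fitted in the coupled channels description of the $\Omega(2012)$. Flavor symmetry makes them equal. At order $p^2$, chiral symmetry and Lorentz invariance determine them completely, through the recoil of the baryons exchanged in the $u$ channel. With physical masses they have the same sign and comparable size for any positive regulator, which resolves at this order the ambiguity of the earlier fits.

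With the cutoff fixed by the mass, the model has no parameter left to adjust to the resonance. It gives a $\bar K\Xi$ width of $4.8$ MeV and a total width of $5.7$ MeV, in agreement with Belle and ALICE. This is a leading order result, whose amplitude may be corrected by about one half, and it does not exclude a three quark component. It does mean that the width, which the molecular picture previously had to accommodate, is now a test that the picture passes.

\end{document}
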